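\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Infinite-Horizon Nonzero-Sum Stochastic Differential Games\\
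with Bounded Borel Payoffs: Existence of $\eps$-Nash Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies infinite-horizon stochastic differential games in which the players act additively on the drift of a diffusion and do not observe each other's controls. The payoffs are arbitrary bounded Borel functions of the whole path. We prove that every such game with two players has an $\eps$-Nash equilibrium in pure feedback controls, for every $\eps>0$. The same holds for any finite number of players under a pairwise identifiability condition, which is met when each player controls her own coordinates of a uniformly elliptic state. No discounting, decay of the controlled drift, ergodicity, Markov structure or continuity of the payoffs is assumed. In particular, long-run averages of the state are covered without any stability hypothesis. The main step is the approximate solvability of a multidimensional infinite-horizon backward stochastic differential equation with a discontinuous generator, under individual rationality constraints. It is obtained by an induction on the ratio between the regret of the players and the variance of their payoffs.
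\end{abstract}

\noindent\textbf{Keywords:} Nonzero-sum differential games, Infinite horizon, Borel payoffs, Approximate Nash equilibrium, Multidimensional backward stochastic differential equations

\medskip
\noindent\textbf{Mathematics Subject Classification:} 91A15, 60H10, 91A10

\section{Introduction}

The use of multidimensional backward stochastic differential equations (BSDEs) in nonzero-sum games goes back to Hamad\`ene, Lepeltier and Peng \cite{HLP}. In their formulation the players control the drift of a diffusion, and a control is a function of the past of the state. This paper considers such games on the whole half-line. Under the law $\PP^u$ induced by the controls $u=(u^1,\dots,u^N)$, the state satisfies
\begin{equation}\label{eq:state}
 \mathrm dX_t=\Big(b(t,X_t)+\Sigma(t,X_t)\sum_{i=1}^N h_i(t,u^i_t)\Big)\dd t+\Sigma(t,X_t)\dd W^u_t ,
\end{equation}
where $W^u$ is a Brownian motion and $h_i$ may depend on the past. Player $i$ maximizes
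\[
 J_i(u)=\E^u\big[g_i\big((X_t)_{t\ge0}\big)\big],
\]
where $g_i$ is only assumed to be bounded and Borel. A profile $u$ is an \emph{$\eps$-Nash equilibrium} if no player can gain more than $\eps$ by changing her own control.

The existence theorems known to us for nonlinear infinite-horizon games rely on a hypothesis that controls the remote future. Hamad\`ene, Shi and Wu \cite{HSW}, whose work is our starting point, go beyond exponential discounting. They bound the controlled drift by a square integrable function of time, and the running costs through an integrable one. For Markovian data and a continuous equilibrium Hamiltonian they obtain an exact equilibrium, and they ask about discontinuous generators. Under their bounds all the controlled laws are equivalent, and the play after a large time is negligible uniformly in the controls. Borkar and Ghosh \cite{BG} treat additive games with discounted payoffs, and with long-run average payoffs under a stability condition. Cohen and Fedyashov \cite{CF} treat long-run averages for dissipative dynamics by means of ergodic BSDEs. Stability makes every move reversible. It therefore excludes games in which the players decide which of several long-run regimes will prevail.

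General payoffs have been studied mainly in discrete time, with observed actions. Martin \cite{M98} and Maitra and Sudderth \cite{MS} proved that zero-sum games with bounded Borel payoffs have a value. For the nonzero-sum case, Flesch and Solan \cite{FS} record the existence of $\eps$-equilibria as a long-standing open problem. They obtain correlated $\eps$-equilibria, first established in \cite{MY}, and $\eps$-equilibria in some subgame. For long-run averages on finitely many states, existence was proved by Vieille \cite{V} for two players, and by Neyman in continuous time \cite{N17} and with observable mixed actions \cite{N26}. Simon, Solan and Tomkowicz \cite{SST} treat stopping games with a conditionally atomless filtration. These results do not cover \eqref{eq:state}, where the controls are hidden.

There are two obstacles. First, the laws $\PP^u$ may be mutually singular, and $J_i$ has no continuity on which to base a fixed point argument or a passage to the limit from finite horizons. Second, a deviation of bounded energy cannot be reliably detected, so threats alone do not sustain an equilibrium. The play must also satisfy incentive conditions at almost every instant. These conditions form a system of BSDEs whose generator is discontinuous and has no decay in time.

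The main contributions are the following.

(i) We prove that $\eps$-Nash equilibria in pure controls exist for all bounded Borel payoffs (Theorem~\ref{th:main}). For two players no further condition is needed. For $N\ge3$ we assume that the directions controlled by two different players form an angle bounded away from zero. The conclusion is false for $\eps=0$.

(ii) We prove that the system of BSDEs of the game has approximate solutions which are individually rational at all times (Theorem~\ref{th:local}). This holds for every $N$, without the angle condition.

(iii) We introduce a method for such systems which uses no compactness. Suppose that the total regret can always be made smaller than $\theta$ times the variance of the payoffs. We show that $\theta$ can then be decreased by a definite amount.

The other ingredients adapt known ideas. The zero-sum analysis follows Martin \cite{M98}, with the restarting device used in \cite{MY,FS}. Punishment upon leaving a compact set of plays is taken from the discrete-time theory \cite{AFPS,FS}. The identification of a deviator follows Alon, Gunby, He, Shmaya and Solan \cite{AGHSS}. Our theorem does not contain that of \cite{HSW}, which allows coupled controls and control-dependent running costs and gives exact equilibria.

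Section~\ref{se:not} fixes the notation and Section~\ref{se:dyn} describes the controlled dynamics. Section~\ref{se:scalar} studies the scalar equation which gives each player her security level. Section~\ref{se:local}, the core of the paper, treats the multidimensional equation. The game is solved in Section~\ref{se:game}, and Section~\ref{se:concl} concludes. The determinacy argument is given in the Appendix.

\section{Notations}\label{se:not}

Let $\Omega=C([0,\infty);\R^d)$ carry the topology of locally uniform convergence. Let $W$ be the canonical process, $(\F^0_t)$ its filtration and $\PP$ the Wiener measure. A set is \emph{negligible} if it is covered by countably many $\PP$-null sets, each belonging to some $\F^0_t$ with $t<\infty$. For $t\le\infty$, $\F_t$ is generated by $\F^0_t$ and the negligible sets. We do not add the other $\PP$-null sets, since the controlled laws may charge them. All processes are progressively measurable.

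The Euclidean norm of a vector or matrix is $|\cdot|$. Inequalities between vectors, including strict ones, are understood in every coordinate. The stochastic exponential is $\cE(\cdot)$. For a compact convex set $K\subset\R^d$, $\Pi_K$ is the projection onto $K$, and
\[
 \cN_K(k)=\{z:\ z\cdot(k'-k)\le0\text{ for all }k'\in K\}
\]
is the normal cone at $k\in K$.

\section{Infinite-Horizon Controlled Dynamics}\label{se:dyn}

\noindent\textbf{Assumption 1.} For $i=1,\dots,N$, $U_i$ is a compact metric space, and $h_i:[0,\infty)\times\Omega\times U_i\to\R^d$ is progressively measurable and continuous in the last variable. There is a finite nondecreasing function $\kappa$ such that $|h_i(t,\cdot,\cdot)|\le\kappa(t)$.

\medskip
A control of player $i$ is a $U_i$-valued process. Only its drift matters. By measurable selection we therefore identify a control with a process taking values in $h_i(t,\omega,U_i)$, and we call such a process \emph{pure}. Let $K_i(t)=K_i(t,\omega)$ be the convex hull of $h_i(t,\omega,U_i)$. A \emph{profile} is a process $a=(a^1,\dots,a^N)$ with $a^i_t\in K_i(t)$, and we write $\bar a=\sum_ia^i$.

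For each profile $a$ there is a unique probability $\PP^a$ on $\F_\infty$ with density $\cE(\int\bar a\cdot\mathrm dW)_T$ with respect to $\PP$ on every $\F_T$, $T<\infty$. Under $\PP^a$, the process $W^a=W-\int\bar a\dd t$ is a Brownian motion with the predictable representation property \cite[Chapter III]{JS}. An almost sure statement about finite times holds under all these laws as soon as it holds under one. If two profiles agree up to a stopping time $\tau$, their laws agree on $\F_\tau$, and in particular on the subsets of $\{\tau=\infty\}$.

\begin{remark}\label{re:state}
Suppose that $\mathrm dX_t=b(t,X_t)\dd t+\Sigma(t,X_t)\dd W_t$ has a unique strong solution under $\PP$. Then $X$ satisfies \eqref{eq:state} under $\PP^u$. Outside a negligible set, $g_i(X)$ is a bounded Borel function $\xi^i$ on $\Omega$. If $\Sigma$ is invertible, $X$ and $W$ generate the same filtration, so controls are feedbacks of the path of $X$. From now on we work directly with $\xi=(\xi^1,\dots,\xi^N)$.
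\end{remark}

The following version of the classical chattering lemma will let us return to pure controls.

\begin{lemma}\label{le:pure}
Suppose that Assumption 1 holds. Let $\alpha$ be a pure profile, $a$ a profile with $\PP^a\sim\PP^\alpha$, $\varphi$ a bounded random vector, and $\psi$ a matrix-valued process with $d$ columns. Assume that $\int_0^\infty(|a-\alpha|^2+|\psi|^2)\dd t<\infty$, $\PP^\alpha$-a.s. Then, for every $\eta>0$, there is a pure profile $u$ with $\PP^u\sim\PP^\alpha$ such that
\[
 |\E^u\varphi-\E^a\varphi|\le\eta,\qquad
 \PP^u\Big(\sum_j\sup_{t\ge0}\Big|\int_0^t\psi_s(u^j_s-a^j_s)\dd s\Big|>\eta\Big)\le\eta .
\]
\end{lemma}

\begin{proof}
Let $a^T$ equal $a$ on $[0,T]$ and $\alpha$ afterwards. As $T\to\infty$, $\PP^{a^T}\to\PP^a$ in total variation and $\sum_j\int_T^\infty|\psi||\alpha^j-a^j|\dd t\to0$ a.s. Fix a large $T$, and add to $\varphi$ the indicator that this sum exceeds $\eta/2$. It is then enough to approximate $a^T$ by profiles equal to $\alpha$ after $T$.

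By Carath\'eodory's theorem and measurable selection, $a^j=\sum_{l=0}^d\lambda^{j,l}k^{j,l}$, with pure controls $k^{j,l}$ and convex weights $\lambda^{j,l}$. For $t\le T$, split $[0,1)$ into consecutive intervals of lengths $\lambda^{j,l}_t$. Set $u^{n,j}_t=k^{j,l}_t$ when the fractional part of $nt$ lies in the $l$-th interval. Along each path, $u^n\to a$ weakly in $L^2(0,T)$. Hence $\int_0^t\psi(u^{n,j}-a^j)\dd s\to0$ uniformly on $[0,T]$, a.s. The densities of $\PP^{u^n}$ with respect to $\PP^a$ on $\F_T$ are bounded in $L^2$, which gives the second estimate.

Finally, write $\E^\alpha[\varphi|\F_T]=\E^{a^T}\varphi+\int_0^T\zeta\dd W^a$. Then
\[
 \E^{u^n}\varphi-\E^{a^T}\varphi=\E^{u^n}\int_0^T\zeta(\bar u^n-\bar a)\dd t .
\]
The integral tends to zero in $L^2(\PP^a)$ by dominated convergence. This gives the first estimate.
\end{proof}

\section{Scalar Infinite-Horizon BSDE with a Borel Terminal Value}\label{se:scalar}

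Fix a player $i$ and a Borel function $\xi^i:\Omega\to[0,1]$. The Hamiltonian of her game against the coalition of the others is
\[
 H(t,z)=\max_{k\in K_i(t)}z\cdot k+\sum_{j\ne i}\min_{k\in K_j(t)}z\cdot k .
\]
As in \cite{HL}, we consider
\begin{equation}\label{eq:scalar}
 \mathrm dY_t=-H(t,Z_t)\dd t+Z_t\cdot\mathrm dW_t .
\end{equation}
Given $Z$, let $\hat u^i[Z]$ and $\check u^j[Z]$, $j\ne i$, be pure controls attaining the maximum and the minima in $H(t,Z_t)$. A solution of \eqref{eq:scalar} is a local $\PP^a$-submartingale while $a^i=\hat u^i[Z]$. It is a local $\PP^a$-supermartingale while $a^j=\check u^j[Z]$ for all $j\ne i$.

On bounded time intervals $H$ is Lipschitz in $z$. For $f\in L^\infty(\F_{k+1})$, let $\Phi_k(f)$ be the value at time $k$ of the solution of \eqref{eq:scalar} with $Y_{k+1}=f$. By uniqueness and comparison \cite{PP,EPQ}, $\Phi_k$ is monotone and
\begin{equation}\label{eq:Phi}
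 \Phi_k(f+g)=\Phi_k(f)+g,\qquad \Phi_k(\one_Af)=\one_A\Phi_k(f),\qquad g\in L^\infty(\F_k),\ A\in\F_k .
\end{equation}

\begin{definition}
An adapted $[0,1]$-valued sequence $(L_k)_{k\ge n}$ is a \emph{lower sequence} if $L_k\le\Phi_k(L_{k+1})$ for all $k$ and $\liminf_kL_k\le\xi^i$, outside a negligible set. An \emph{upper sequence} $(U_k)_{k\ge n}$ is defined in the same way by $U_k\ge\Phi_k(U_{k+1})$ and $\limsup_kU_k\ge\xi^i$.
\end{definition}

The next lemma adapts Martin's argument \cite{M98} to Wiener space. It is proved in the Appendix.

\begin{lemma}\label{le:martin}
Suppose that Assumption 1 holds. For every $n\ge1$ there are a lower sequence $(L_k)_{k\ge n}$ and an upper sequence $(U_k)_{k\ge n}$ with $U_n\le L_n+2^{-n}$.
\end{lemma}

We deduce that player $i$ can secure, at all times, nearly the level to which the others can hold her.

\begin{theorem}\label{th:floor}
Suppose that Assumption 1 holds and let $\eps>0$. There are a pure control $\alpha^i$ and a bounded continuous semimartingale $v^i$, with martingale part $\int\Gamma^i\cdot\mathrm dW$, such that:

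\noindent (i) $\Gamma^i_t\in\cN_{K_i(t)}(\alpha^i_t)$.

\noindent (ii) If $a^i=\alpha^i$, then $v^i$ is a $\PP^a$-submartingale and $v^i_\infty<\xi^i$, $\PP^a$-a.s.

\noindent (iii) For every stopping time $\tau$, the players $j\ne i$ have pure controls, called the punishment of $i$ from $\tau$, with the following property. For every profile $a$,
\[
 \E^a[\xi^i|\F_\tau]\le v^i_\tau+5\eps
\]
on every $\F_\tau$-measurable subset of $\{\tau<\infty\}$ on which they use these controls after $\tau$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} Take the sequences of Lemma~\ref{le:martin}. On $[0,n]$, let $(\underline Y^n,\underline Z^n)$ solve \eqref{eq:scalar} with terminal value $L_n$. Continue $\underline Y^n$ forward by \eqref{eq:scalar}, using on $[k,k+1]$ the integrand of the solution with terminal value $L_{k+1}$. By induction $\underline Y^n_k\le L_k$ for $k\ge n$, and $\underline Y^n\le1$. In the same way the upper sequence gives a solution $(\overline Y^n,\overline Z^n)$ with $\overline Y^n_k\ge U_k$ and $\overline Y^n\ge0$. By the supermartingale convergence theorem and Fatou's lemma, on $\{\tau<\infty\}$,
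\begin{equation}\label{eq:guar}
\begin{aligned}
 \underline Y^n_\tau&\le\E^a[\xi^i|\F_\tau]&&\text{if }a^i=\hat u^i[\underline Z^n]\text{ after }\tau,\\
 \overline Y^n_\tau&\ge\E^a[\xi^i|\F_\tau]&&\text{if }a^j=\check u^j[\overline Z^n]\text{ after $\tau$ for all }j\ne i .
\end{aligned}
\end{equation}
The two conditions concern different players, so $\underline Y^n\le\overline Y^m$ for all $n,m$. Put $V=\sup_n\underline Y^n$. Then $\underline Y^n\le V\le\overline Y^n$, and $\overline Y^n-\underline Y^n\le2^{-n}$ on $[0,n]$. Thus $V$ is continuous and $[0,1]$-valued.

\textbf{Step 2.} Let $n(t)$ be the least integer $n\ge t+1$ with $2^{-n}\le\eps$. Define
\[
 T_0=0,\qquad n_k=n(T_k),\qquad T_{k+1}=\inf\{t\ge T_k:\ \underline Y^{n_k}_t=V_t-2\eps\}\ge T_k+1 .
\]
Put $d_0=0$, and $d_k=\underline Y^{n_k}_{T_k}-\underline Y^{n_{k-1}}_{T_k}\in[\eps,2\eps]$ if $k\ge1$ and $T_k<\infty$. On $[T_k,T_{k+1})$ set
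\[
 v^i_t=\underline Y^{n_k}_t-d_k(1-t+T_k)^+-\eps,\qquad \Gamma^i_t=\underline Z^{n_k}_t .
\]
Then $v^i$ is continuous, $V-4\eps\le v^i\le V$, and
\[
 \mathrm dv^i_t=-H(t,\Gamma^i_t)\dd t+\Gamma^i_t\cdot\mathrm dW_t+\mathrm dA_t ,
\]
where $A$ is nondecreasing and $A_\infty\ge\eps\,\#\{k\ge1:T_k<\infty\}$.

Let $\alpha^i=\hat u^i[\Gamma^i]$, so that (i) holds. If $a^i=\alpha^i$, then $v^i$ is a bounded submartingale and $\E^aA_\infty<\infty$. Almost surely, $v^i$ therefore coincides eventually with one of the processes $\underline Y^n-\eps$. Hence $v^i_\infty\le\xi^i-\eps$, which proves (ii). For (iii), use $\check u^j[\overline Z^{n(\tau)}]$ after $\tau$, together with \eqref{eq:guar} and $\overline Y^{n(\tau)}_\tau\le V_\tau+\eps$.
\end{proof}

\section{Approximate Solutions to Multidimensional Infinite-Horizon BSDEs with Discontinuous Coefficients}\label{se:local}

In this section the profile $\alpha$ given by Theorem~\ref{th:floor} is taken as the origin, and the setting is abstract. Let $(\Omega,\F_\infty,(\F_t),\Q)$ satisfy the usual conditions, with $\F_\infty=\bigvee_t\F_t$. Let $B$ be a $d$-dimensional Brownian motion with the predictable representation property. Let $K_i(t)$ be progressively measurable compact convex sets which contain $0$ and have diameter at most $2\kappa(t)$. All stopping times are finite unless their definition says otherwise.

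A \emph{plan} is a process $a$ with $a^i_t\in K_i(t)$ such that $\int_0^\infty|a|^2\dd t<\infty$ a.s.\ and $\cE(\int\bar a\cdot\mathrm dB)_\infty$ has mean one. This density defines $\Q^a\sim\Q$, under which $B^a=B-\int\bar a\dd t$ is a Brownian motion. We obtain a plan by concatenating two plans at a stopping time $\tau$, or by choosing the continuation after $\tau$ along a countable $\F_\tau$-measurable partition. We call the latter operation \emph{pasting}. We also obtain a plan by adding to $a$ a process $\Delta$ with $\int|\Delta|^2\dd t$ bounded, provided that the values stay in the sets $K_i$.

We write $\Q^a_\sigma$ and $\E^a_\sigma$ for conditioning on $\F_\sigma$ under $\Q^a$, and $\Var^a_\sigma\zeta=\E^a_\sigma|\zeta-\E^a_\sigma\zeta|^2$. The superscript is omitted for the zero plan.

The failure of $k\in K$ to maximize $z\cdot k$ is measured by the regularized gap function of \cite{F},
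\[
 \ell_K(k,z)=\max_{k'\in K}\big\{2z\cdot(k'-k)-|k'-k|^2\big\}.
\]

\begin{lemma}\label{le:gap}
Let $k,k'\in K$, $\Delta=\Pi_K(k+z)-k$ and $\ell=\ell_K(k,z)$. Then:

\noindent (i) $z-\Delta\in\cN_K(k+\Delta)$ and $|\Delta|^2\le z\cdot\Delta$.

\noindent (ii) $|\Delta|^2\le\ell$ and $(z-\Delta)\cdot(k'-k)\le\ell/2$.

\noindent (iii) $\ell\le2|z|\operatorname{diam}K$, and $\ell\le|z-e|^2$ for every $e\in\cN_K(k)$.

\noindent (iv) $|\ell-\ell_K(k,z')|\le|z-z'|(|z|+|z'|)$ for every $z'$.
\end{lemma}

\begin{proof}
Part (i) is the variational inequality of the projection. The maximum is attained at $k+\Delta$, so $\ell=2(z-\Delta)\cdot\Delta+|\Delta|^2$, and (ii) follows from (i). The first bound in (iii) is clear. For the second, replacing $z$ by $z-e$ can only increase the expression to be maximized. Finally, $\ell=|z|^2-\operatorname{dist}(k+z,K)^2$ has gradient $2\Delta$ in $z$, and $|\Delta|\le|z|$. This gives (iv).
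\end{proof}

For a plan $a$ and a bounded $\R^N$-valued variable $\zeta$, let $(Y,Z)$ be given by $Y_t=\E^a_t\zeta$ and
\begin{equation}\label{eq:multi}
 Y^i_t=\zeta^i+\int_t^\infty Z^i_s\cdot\bar a_s\dd s-\int_t^\infty Z^i_s\cdot\mathrm dB_s,\qquad i=1,\dots,N .
\end{equation}
Define the \emph{regret}
\[
 \cR^{a,i}_\sigma(\zeta)=\E^a_\sigma\int_\sigma^\infty\ell_{K_i(t)}(a^i_t,Z^i_t)\dd t,\qquad \cR^a_\sigma=\sum_i\cR^{a,i}_\sigma .
\]
By Lemma~\ref{le:gap}, $0\le\cR^a_\sigma(\zeta)\le\Var^a_\sigma\zeta$. The regret vanishes exactly when each $a^i_t$ maximizes $Z^i_t\cdot k$ over $K_i(t)$, almost everywhere after $\sigma$. In that case \eqref{eq:multi} is the equilibrium BSDE of the game, whose generator is in general discontinuous in $Z$.

\begin{definition}
A \emph{floor} is a bounded continuous $\R^N$-valued semimartingale $v$ with two properties, for each $i$. First, the martingale part of $v^i$ is $\int\Gamma^i\cdot\mathrm dB$ with $\Gamma^i_t\in\cN_{K_i(t)}(0)$. Second, $v^i$ is a $\Q^a$-submartingale for every plan with $a^i=0$.
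\end{definition}

A floor remains a floor when it is stopped, or when some of the sets $K_j$ are replaced by $\{0\}$. The main result of this section is the following.

\begin{theorem}\label{th:local}
Let $v$ be a floor and $\xi$ a bounded $\R^N$-valued variable with $\xi>v_\infty$. For all $\theta,\eps,\eta>0$ and every stopping time $\sigma$, there is a plan $a$ such that
\[
 \E^a_\sigma\xi>v_\sigma,\qquad \E^a_t\xi\ge v_t-\eps\ \text{ for all }t\ge\sigma,\qquad
 \cR^a_\sigma(\xi)\le\theta\Var^a_\sigma\xi+\eta .
\]
\end{theorem}

Let $\mathsf T(\theta)$ be this statement for one value of $\theta$ and all the other data, including the sets $K_i$. The zero plan shows that $\mathsf T(\theta)$ holds for $\theta\ge1$. Fix $\theta_0\in(0,1)$. We shall find $c>0$, depending only on $(\theta_0,N)$, such that $\mathsf T(\theta+c)$ implies $\mathsf T(\theta)$ for all $\theta\in[\theta_0,1]$.

The idea is as follows. A public lottery creates variance and no regret. At a history where $\mathsf T(\theta)$ fails by nearly the largest amount, all efficient plans must therefore have nearly the same expected payoff $y$. By $\mathsf T(\theta+c)$, the process $y$ is then almost a martingale over many small steps. Each step carries regret, so some player can steer it. Steering many steps slightly moves $y$ by an almost deterministic amount, and hence with almost no regret. This produces an efficient plan whose payoff is far from $y$, a contradiction.

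Fix $\theta\in[\theta_0,1]$ and the data $K_i,v,\xi,\eps$. For a plan $a$, the processes
\[
 Y^a_t=\E^a_t\xi,\qquad C^a_t=\cR^a_t(\xi)-\theta\Var^a_t\xi
\]
are continuous, and they are bounded uniformly in $a$.

\begin{definition}
A pair $(p,q)$ of bounded $\F_\sigma$-measurable variables, with values in $\R^N\times\R$, is \emph{attainable at $\sigma$} if for every $\eta>0$ there is a plan $a$ with
\begin{equation}\label{eq:att}
 Y^a\ge v-\eps\ \text{ on }[\sigma,\infty),\qquad |Y^a_\sigma-p|\le\eta,\qquad C^a_\sigma\le q+\eta .
\end{equation}
An attainable pair is \emph{rational} if $p>v_\sigma$.
\end{definition}

By pasting, $\eta$ in \eqref{eq:att} may be any positive $\F_\sigma$-measurable variable. We may also take $a=0$ before $\sigma$. Then $Y^a\ge v-\eps$ on all of $[0,\infty)$, because $v$ is a $\Q$-submartingale.

\begin{lemma}\label{le:ops}
(i) Let $(p_k,q_k)$ be countably many uniformly bounded pairs attainable at $\sigma$. Let $\pi_k\ge0$ be $\F_\sigma$-measurable with sum one, and let $p=\sum_k\pi_kp_k$. Then
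\[
 \Big(p,\ \sum_k\pi_kq_k-\theta\sum_k\pi_k|p_k-p|^2\Big)
\]
is attainable at $\sigma$.

\noindent (ii) Let $(\zeta,q)$ be attainable at $\tau\ge\sigma$, and let $a$ be a plan with $\E^a_t\zeta\ge v_t-\eps/2$ on $[\sigma,\tau]$. Then
\[
 \big(\E^a_\sigma\zeta,\ \E^a_\sigma q+\cR^a_\sigma(\zeta)-\theta\Var^a_\sigma\zeta\big)
\]
is attainable at $\sigma$.
\end{lemma}

\begin{proof}
(i) Choose plans $a_k$ satisfying \eqref{eq:att} for $(p_k,q_k)$. For $h=1/n$, use the increment $B_{\sigma+h}-B_\sigma$ to draw an $\F_{\sigma+h}$-measurable index $\iota$ with $\Q_\sigma(\iota=k)=\pi_k$. Let $a$ be zero up to $\sigma+h$ and equal to $a_\iota$ afterwards. Then $Y^a\ge v-\eps$ at all times. Moreover,
\[
 Y^a_\sigma=\E_\sigma Y^{a_\iota}_{\sigma+h},\qquad
 C^a_\sigma=\E_\sigma C^{a_\iota}_{\sigma+h}+\cR_\sigma(Y^{a_\iota}_{\sigma+h})-\theta\Var_\sigma Y^{a_\iota}_{\sigma+h}.
\]
By Lemma~\ref{le:gap}-(iii) and the Cauchy--Schwarz inequality, the regret term is at most a constant times $\kappa(\sigma+1)\sqrt h$. For a suitable constant $C$,
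\[
 \E_\sigma|Y^{a_\iota}_{\sigma+h}-Y^{a_\iota}_\sigma|\le\sum_k\min\big\{C\pi_k,\ \E_\sigma|Y^{a_k}_{\sigma+h}-Y^{a_k}_\sigma|\big\}\longrightarrow0\quad\text{a.s.}
\]
The same holds for $C^{a_\iota}$. Thus $(Y^a_\sigma,C^a_\sigma)$ converges a.s., as $n\to\infty$, to the pair in the statement with $(Y^{a_k}_\sigma,C^{a_k}_\sigma)$ in place of $(p_k,q_k)$. Choose $n$ in an $\F_\sigma$-measurable way and paste. This gives \eqref{eq:att} with a constant multiple of $\eta$.

(ii) Follow $a$ up to $\tau$, and then a plan $a'$ satisfying \eqref{eq:att} at $\tau$ with $\eta\le\eps/2$. Put $\zeta'=Y^{a'}_\tau$. The new plan has payoff process $\E^a_t\zeta'\ge v_t-\eps$ on $[\sigma,\tau]$. Its value of $C$ at $\sigma$ is $\E^a_\sigma C^{a'}_\tau+\cR^a_\sigma(\zeta')-\theta\Var^a_\sigma\zeta'$. Since $|\zeta'-\zeta|\le\eta$, Lemma~\ref{le:gap}-(iv) concludes the proof.
\end{proof}

Define
\[
 m_\sigma=\essinf\{q:\ (p,q)\text{ is rational at }\sigma\},\qquad M=\sup_\sigma\,\esssup_\Omega m_\sigma .
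\]
The zero plan gives
\begin{equation}\label{eq:mvar}
 m_\sigma\le\Var_\sigma\xi .
\end{equation}
By pasting, for every $\eta>0$ some rational pair has $q\le m_\sigma+\eta$. Hence $M\le0$ gives the conclusion of $\mathsf T(\theta)$ for our data. \emph{Until the end of the proof of Proposition~\ref{pr:key} we suppose that $M>0$, and we fix a number $M'>M$.}

\begin{lemma}\label{le:sel}
There is a bounded continuous adapted process $y>v$ such that $(y_\tau,M')$ is attainable at every stopping time $\tau$.
\end{lemma}

\begin{proof}
For a plan $a$ with $Y^a\ge v-\eps$ on $[0,\infty)$, consider the continuous process
\[
 \phi^a_t=\Big(\min\big\{1,\ M'-C^a_t,\ \min_i(Y^{a,i}_t-v^i_t)\big\}\Big)^+ .
\]
Since $m_\tau\le M<M'$, for each $\tau$ there is such a plan with $\phi^a_\tau>0$ a.s.

To a sequence $(a_k)$ of such plans associate the first zero $\tau\le\infty$ of the continuous process $\sum_k2^{-k}\phi^{a_k}$. Merging sequences increases $\tau$, so some sequence maximizes $\E\arctan\tau$. Suppose that $\Q(\tau\le T)>0$ for this sequence and some $T<\infty$. Adding a plan with $\phi^a_{\tau\wedge T}>0$ increases $\tau$ strictly on $\{\tau\le T\}$, which is impossible. Hence $\tau=\infty$ a.s.

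Put $\pi_k=2^{-k}\phi^{a_k}/\sum_l2^{-l}\phi^{a_l}$ and $y=\sum_k\pi_kY^{a_k}$. Where $\pi_k>0$ we have $Y^{a_k}>v$ and $C^{a_k}<M'$. Lemma~\ref{le:ops}-(i) gives the result.
\end{proof}

We call $G_\sigma=M'-m_\sigma$ the \emph{gap}. It is at least $M'-M>0$. Mixing a rational pair $(p,q)$ and $(y_\sigma,M')$ with equal weights yields
\begin{equation}\label{eq:mix}
 M'-q+\frac\theta2|p-y_\sigma|^2\le2G_\sigma .
\end{equation}

Put $r_0=\min\{\eps/4,\sqrt M\}$, and let $0<r\le r_0$. A \emph{step of radius $r$ from $\sigma$} is a pair $(a,\tau)$, consisting of a plan and a stopping time $\tau\ge\sigma$, with $|y_t-y_\sigma|\le r$ on $[\sigma,\tau]$. On this interval $\E^a_ty_\tau\ge y_t-2r\ge v_t-\eps/2$. By Lemma~\ref{le:ops}-(ii),
\begin{equation}\label{eq:step}
 \big(\E^a_\sigma y_\tau,\ M'+\cR^a_\sigma(y_\tau)-\theta\Var^a_\sigma y_\tau\big)\quad\text{is attainable at }\sigma .
\end{equation}
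This pair need not be rational, so players who are close to their floor need separate treatment. For $J\subset\{1,\dots,N\}$, a \emph{$J$-step} is a step with $a^j=0$ on $(\sigma,\tau]$ for all $j\in J$. Its \emph{surplus} is the vector $\E^a_\sigma y_\tau-v_\sigma$. The coordinates of the surplus in $J$ are positive, since the corresponding $v^j$ are submartingales on $[\sigma,\tau]$. All its coordinates exceed $-r$. Set
\[
 S^{J,j}_\sigma(r)=\esssup\big\{\E^a_\sigma y^j_\tau-v^j_\sigma:\ (a,\tau)\text{ a $J$-step of radius $r$ from }\sigma\big\},\qquad
 S^J_\sigma(r)=\sum_{j\in J}S^{J,j}_\sigma(r).
\]
By pasting, each essential supremum is attained up to any positive constant. The next lemma says that players who cannot obtain a surplus have little regret.

\begin{lemma}\label{le:lock}
Let $(a,\tau)$ be a $J$-step of radius $r$ from $\sigma$, and let $\zeta$ be bounded and $\F_\tau$-measurable. Then
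\[
 \sum_{j\in J}\cR^{a,j}_\sigma(\zeta)\le6rS^J_\sigma(r)+2\E^a_\sigma|\zeta-y_\tau|^2 .
\]
\end{lemma}

\begin{proof}
Fix $j\in J$, and let $Z^j$ be the integrand of $y^j_\tau$ under $\Q^a$. On $[\sigma,\tau]$, the process $D_t=\E^a_ty^j_\tau-v^j_t$ is a bounded nonnegative supermartingale with integrand $Z^j-\Gamma^j$. Let $\tau'=\tau\wedge\inf\{t\ge\sigma:D_t\ge r\}$. It\^o's formula for $(r-D)^2$ and the maximal inequality give
\[
 \E^a_\sigma\int_\sigma^{\tau'}|Z^j-\Gamma^j|^2\dd t\le2rD_\sigma,\qquad \Q^a_\sigma(\tau'<\tau)\le D_\sigma/r .
\]
Also $\E^a_{\tau'}\int_{\tau'}^\tau|Z^j|^2\dd t\le r^2\one_{\{\tau'<\tau\}}$. The process $e=\Gamma^j\one_{(\sigma,\tau']}$ takes values in $\cN_{K_j}(a^j)$, and we have shown that
\[
 \E^a_\sigma\int_\sigma^\infty|Z^j-e|^2\dd t\le3rD_\sigma\le3rS^{J,j}_\sigma(r).
\]
If $\tilde Z^j$ is the integrand of $\zeta^j$, Lemma~\ref{le:gap}-(iii) gives $\ell_{K_j}(a^j,\tilde Z^j)\le2|Z^j-e|^2+2|\tilde Z^j-Z^j|^2$. Integrate and sum over $j\in J$.
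\end{proof}

The key estimate bounds the gap from below by a quantity which does not depend on $M'$.

\begin{proposition}\label{pr:key}
There are constants $0<\gamma_0\le\dots\le\gamma_N\le1$, depending only on $(\theta_0,N)$, with the following property. Let $J\subset\{1,\dots,N\}$, and suppose that $\mathsf T(\theta+c)$ holds for some $0<c\le\gamma_{|J|}$. Then, for every stopping time $\sigma$ and every $r\in(0,r_0]$,
\begin{equation}\label{eq:key}
 G_\sigma+rS^J_\sigma(r)\ge\gamma_{|J|}\,r^2\quad\text{a.s.}
\end{equation}
\end{proposition}

\begin{proof}
We use downward induction on $|J|$. Let $\gamma'=\gamma_{|J|+1}$, with $\gamma_{N+1}=1$, and assume $c\le\gamma'$. Then \eqref{eq:key} holds with the constant $\gamma'$ for all $J'\supsetneq J$. For $|J|=N$ this hypothesis is empty.

\textbf{Step 1.} We remove the rationality constraint. Let $0<s\le r\le r_0$. We claim that, on the event
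\begin{equation}\label{eq:event}
 \{G_\sigma+sS^J_\sigma(s)\le\gamma's^2/2\},
\end{equation}
every $J$-step $(a,\tau)$ of radius $r$ from $\sigma$ satisfies
\begin{equation}\label{eq:free}
 \frac\theta2\,\E^a_\sigma|y_\tau-y_\sigma|^2\le\cR^a_\sigma(y_\tau)+C_1sr ,
\end{equation}
where $C_1$ depends only on $(\gamma',N)$.

If $J'\supsetneq J$, then $S^{J',j}\le S^{J,j}$ for $j\in J$. On the event \eqref{eq:event}, the induction hypothesis therefore gives $\sum_{j\in J'\setminus J}S^{J',j}_\sigma(s)\ge\gamma's/2$. So some $J'$-step of radius $s$ gives some $j\in J'\setminus J$ a surplus of at least $\beta s$, where $\beta=\gamma'/(4N)$.

Start from $J'=\{1,\dots,N\}$, remove this player from $J'$, and repeat until $J'=J$. After a finite $\F_\sigma$-measurable partition of the event, we obtain an enumeration $j_1,j_2,\dots$ of the players outside $J$, and one step of radius $s$ for each. The surplus of the $l$-th step is at least $\beta s$ for $j_l$. It is positive for the players in $J$ and for $j_k$ with $k>l$, and it exceeds $-s$ for the others.

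Mix the pairs \eqref{eq:step} as follows. Give the $l$-th step the weight $\pi_l=(\beta/4)^l$, and give $(a,\tau)$ the weight $\pi=\pi_{N+1}s/r$. Give the remaining weight, which is at least $1/2$, to $(y_\sigma,M')$. The players in $J$ have a positive surplus in the mixture. The surplus of $j_k$ is at least
\[
 \pi_k\beta s-s\sum_{l>k}\pi_l-\pi r\ \ge\ 2\pi_{k+1}s-\pi_{N+1}s>0 .
\]
The mixture is thus rational. Each auxiliary step has regret at most $s^2$, and the variance of the lottery is at least $\frac\pi2|\E^a_\sigma y_\tau-y_\sigma|^2$. By Lemma~\ref{le:ops}-(i),
\[
 M'-G_\sigma\le M'+s^2+\pi\Big(\cR^a_\sigma(y_\tau)-\theta\Var^a_\sigma y_\tau-\frac\theta2|\E^a_\sigma y_\tau-y_\sigma|^2\Big).
\]
Since $G_\sigma\le s^2$, this proves \eqref{eq:free} with $C_1=2/\pi_{N+1}$.

\textbf{Step 2.} We construct a plan under which $y$ is almost a martingale. First choose, in this order, $b\in(0,\frac1{4N}]$, $\Lambda\ge1$ and an integer $\nu$ such that
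\begin{equation}\label{eq:par}
\begin{gathered}
 N\big(2(2b)^{1/4}+\sqrt b+4\sqrt{Nb}\big)^2\le\frac{\theta_0}4,\qquad
 \Lambda^2=\frac{48N^2}{\theta_0b^4},\\
 2e^{\Lambda^2/4}\nu^{-1/4}+3\Lambda2^{-\nu/2}\le\frac1\Lambda .
\end{gathered}
\end{equation}
Put $n=4^\nu$. Suppose that $c\le\gamma\le\gamma'$, and that for some $\sigma_0$ and $r\le r_0$ the event
\[
 A=\{G_{\sigma_0}+rS^J_{\sigma_0}(r)<\gamma r^2\}
\]
has positive probability. We shall reach a contradiction when $\gamma$ is small in terms of $(\theta_0,N)$. Such a $\gamma$ then serves as $\gamma_{|J|}$. Below, $O(\cdot)$ and $o(1)$ refer to $\gamma\to0$, and they denote deterministic bounds depending only on $(\gamma,\theta_0,N)$.

Let $\tau^*=\inf\{t\ge\sigma_0:\Var_t\xi\le M/2\}$. It is finite by martingale convergence. Put $\delta=r/n$ and, for $0\le k<n$,
\[
 \sigma_{k+1}=\tau^*\wedge\inf\{t\ge\sigma_k:|y_t-y_{\sigma_k}|=\delta\},\qquad \chi_k=y_{\sigma_{k+1}}-y_{\sigma_k}.
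\]
By \eqref{eq:mvar} and $\delta^2\le M$,
\begin{equation}\label{eq:short}
 G_{\sigma_{k+1}}\ge\delta^2/2\quad\text{on }\{|\chi_k|<\delta\}.
\end{equation}

Fix $k$, and write $\sigma=\sigma_k$, $\tau=\sigma_{k+1}$. There is a rational pair $(p,M'-G_\tau/2)$ at $\tau$, and \eqref{eq:mix} gives $|p-y_\tau|^2\le3G_\tau/\theta$. Let $\lambda=\theta/48$ and $\zeta=y_\tau+\lambda(p-y_\tau)$. By Lemma~\ref{le:ops}-(i), the pair $(\zeta,M'-\lambda G_\tau/2)$ is rational at $\tau$. Moreover,
\begin{equation}\label{eq:zeta}
 |\zeta-y_\tau|^2\le\lambda G_\tau/16 .
\end{equation}
Apply $\mathsf T(\theta+c)$ at $\sigma$ to the payoff $\zeta$ and the floor $v_{\cdot\wedge\tau}$, with $K_j$ replaced by $\{0\}$ for $j\in J$, and with $(\eps/2,c\delta^2)$ in place of $(\eps,\eta)$. We obtain a $J$-step $(a,\tau)$ of radius $\delta$ such that
\[
 \E^a_\sigma\zeta>v_\sigma,\qquad \E^a_t\zeta\ge v_t-\eps/2\ \text{ on }[\sigma,\tau],\qquad
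 \sum_{i\notin J}\cR^{a,i}_\sigma(\zeta)\le(\theta+c)\Var^a_\sigma\zeta+c\delta^2 .
\]
We have $\Var^a_\sigma\zeta\le2\delta^2+2\E^a_\sigma|\zeta-y_\tau|^2$. Together with Lemma~\ref{le:lock} and \eqref{eq:zeta}, this yields
\[
 \cR^a_\sigma(\zeta)-\theta\Var^a_\sigma\zeta\le3c\delta^2+6\delta S^J_\sigma(\delta)+\frac\lambda4\E^a_\sigma G_\tau .
\]
Lemma~\ref{le:ops}-(ii) provides a rational pair at $\sigma$, to which we apply \eqref{eq:mix}:
\begin{equation}\label{eq:rec}
 \frac\lambda4\E^a_\sigma G_\tau+\frac\theta2|\E^a_\sigma\zeta-y_\sigma|^2\le2G_\sigma+3c\delta^2+6\delta S^J_\sigma(\delta).
\end{equation}

From now on, $a$ denotes the concatenation of these $n$ steps. Let $\hat\Q=\Q^a(\cdot\,|A)$, with expectation $\hat\E$, and let $\mu_k=\E^a_{\sigma_k}\chi_k$. Following $a$ up to $\sigma_k$ and then a $J$-step of radius $\delta$ gives a $J$-step of radius $r$ from $\sigma_0$. Since $v^j$ is a submartingale along it for $j\in J$, we get $\E^a_{\sigma_0}S^J_{\sigma_k}(\delta)\le S^J_{\sigma_0}(r)$. Iterating \eqref{eq:rec} and using \eqref{eq:zeta}, we conclude that, for $k<n$,
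\begin{equation}\label{eq:small}
 \hat\E\big[G_{\sigma_k}+G_{\sigma_{k+1}}+\delta S^J_{\sigma_k}(\delta)+|\mu_k|^2\big]=O(\gamma)\,\delta^2 .
\end{equation}

Hence the event
\[
 E_k=\big\{G_{\sigma_k}+\E^a_{\sigma_k}G_{\sigma_{k+1}}+\delta S^J_{\sigma_k}(\delta)\le\gamma^{3/4}\delta^2\big\}\in\F_{\sigma_k}
\]
has $\hat\Q$-probability $1-o(1)$. For small $\gamma$ it is contained in the event \eqref{eq:event} with $\sigma=\sigma_k$ and $s=\gamma^{1/4}\delta$. By Step 1, every $J$-step $(a',\tau)$ of radius $r$ from $\sigma_k$ satisfies
\begin{equation}\label{eq:good}
 \frac{\theta_0}2\,\E^{a'}_{\sigma_k}|y_\tau-y_{\sigma_k}|^2\le\cR^{a'}_{\sigma_k}(y_\tau)+o(1)\,\delta^2\quad\text{on }E_k .
\end{equation}
By \eqref{eq:short}, we also have $\Q^a_{\sigma_k}(|\chi_k|<\delta)=o(1)$ on $E_k$.

\textbf{Step 3.} We show that each step can be steered. Fix $k$. Write $\Upsilon_t=\E^a_t\chi_k$, and let $Z$ be the integrand of this martingale. On $(\sigma_k,\sigma_{k+1}]$ put
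\[
 \Delta^i_k=\Pi_{K_i}(a^i+Z^i/\delta)-a^i\quad(i\notin J),\qquad \Delta^j_k=0\quad(j\in J).
\]
Let $\tau_k$ be the minimum of $\sigma_{k+1}$ and the first time at which $\int_{\sigma_k}^t|\Delta_k|^2\dd s=b$. Redefine $\Delta_k$ to be zero outside $(\sigma_k,\tau_k]$. We claim that, for small $\gamma$,
\begin{equation}\label{eq:steer}
 \Q^a_{\sigma_k}(\tau_k<\sigma_{k+1})>b\quad\text{a.s. on }E_k .
\end{equation}

Work on the part of $E_k$ where this fails. Let $a'=a+\Delta_k$ and $\|\cdot\|=(\E^{a'}_{\sigma_k}|\cdot|^2)^{1/2}$. Since $\int|\bar\Delta_k|^2\dd t\le Nb\le1/4$, the density of $\Q^{a'}$ with respect to $\Q^a$ has conditional second moment at most $2$. Therefore
\[
 \Q^{a'}_{\sigma_k}(\tau_k<\sigma_{k+1})\le\sqrt{2b},\qquad \|\chi_k\|^2\ge(1-o(1))\delta^2 .
\]
Put $z^2=\E^{a'}_{\sigma_k}\int_{\sigma_k}^{\tau_k}|Z|^2\dd t$. We have $|\Upsilon|\le\delta$ and $\mathrm d\Upsilon=Z\dd B^{a'}+Z\bar\Delta_k\dd t$. After localization this gives $z\le2\delta+\sqrt{Nb}\,z$, so $z\le4\delta$.

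For $i\notin J$, the process $e^i=(Z^i-\delta\Delta^i_k)\one_{(\sigma_k,\tau_k]}$ takes values in $\cN_{K_i}(a'^i)$, by Lemma~\ref{le:gap}-(i). Furthermore,
\[
 \chi^i_k-\Upsilon^i_{\sigma_k}-\int e^i\cdot\mathrm dB^{a'}
 =(\chi^i_k-\Upsilon^i_{\tau_k})+\delta\int\Delta^i_k\cdot\mathrm dB^{a'}+\int Z^i\cdot\bar\Delta_k\dd t .
\]
The three terms on the right have norms at most $2\delta(2b)^{1/4}$, $\delta\sqrt b$ and $4\delta\sqrt{Nb}$. By Lemma~\ref{le:gap}-(iii), $\cR^{a',i}_{\sigma_k}(\chi_k)$ is at most the squared norm of the left side. We use \eqref{eq:par} for $i\notin J$ and Lemma~\ref{le:lock} for $j\in J$, and find
\[
 \cR^{a'}_{\sigma_k}(y_{\sigma_{k+1}})\le\big(\theta_0/4+o(1)\big)\delta^2 .
\]
This contradicts \eqref{eq:good}, and \eqref{eq:steer} follows. If $|J|=N$, then $\tau_k=\sigma_{k+1}$, and \eqref{eq:steer} is already the desired contradiction.

Let $w_k$ be the $N\times N$ matrix with columns
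\[
 w^i_k=\frac1\delta\,\E^a_{\sigma_k}\Big[\chi_k\int\Delta^i_k\cdot\mathrm dB^a\Big]=\frac1\delta\,\E^a_{\sigma_k}\int Z\Delta^i_k\dd t .
\]
The Cauchy--Schwarz inequality gives $|w_k|^2\le b\le1$. By Lemma~\ref{le:gap}-(i) and \eqref{eq:steer},
\begin{equation}\label{eq:trace}
 \operatorname{Tr}w_k\ge\E^a_{\sigma_k}\int|\Delta_k|^2\dd t\ge b^2\quad\text{on }E_k .
\end{equation}

\textbf{Step 4.} We produce an almost deterministic displacement. For a block $I\subset\{0,\dots,n-1\}$, let $w_I$ be the average of $w_k$ over $k\in I$. For $\nu\le h\le2\nu$, let $f_h\in[0,1]$ be the average of $\hat\E|w_I|^2$ over the dyadic blocks of length $2^h$. By the parallelogram identity, $f_h-f_{h+1}$ is the average of $\frac14\hat\E|w_{I^+}-w_{I^-}|^2$ over the dyadic blocks of length $2^{h+1}$, where $I^-$ and $I^+$ are the first and second halves. Hence there are deterministic consecutive blocks $I^-$, $I^+$, of the same length $m\ge2^\nu$, with
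\begin{equation}\label{eq:haar}
 \hat\E|w_{I^+}-w_{I^-}|^2\le4/\nu .
\end{equation}

Write $I^+=\{k_0,\dots,k_0+m-1\}$, $\sigma=\sigma_{k_0}$, $\tau=\sigma_{k_0+m}$ and $E=\bigcap_{k\le k_0}E_k$. Let $\iota$ be the index of a largest diagonal entry of $w_{I^-}$, and let $x=w^\iota_{I^-}$ be the corresponding column. Then $\iota$, $x$ and $E$ are $\F_\sigma$-measurable, and $\hat\Q(E)=1-o(1)$. By \eqref{eq:trace}, $|x|\ge b^2/N$ on $E$.

Put $\rho=\Lambda/\sqrt m$, which is at most $1$ by \eqref{eq:par}. Let $a'$ be obtained from $a$ by adding $\rho\sum_{k\in I^+}\Delta^\iota_k$ to the control of player $\iota$. By convexity, $(a',\tau)$ is a $J$-step of radius $r$ from $\sigma$. The measure $\hat\Q'=\Q^{a'}(\cdot\,|A)$ agrees with $\hat\Q$ on $\F_\sigma$. Its density with respect to $\hat\Q$ has second moment at most $e^{\Lambda^2}$.

For $k\in I^+$, the martingale $\mathsf M=\int\Delta^\iota_k\cdot\mathrm dB^a$ has bracket at most $1$. By Doob's inequality,
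\[
 \cE(\rho\mathsf M)-1-\rho\mathsf M=\rho\int\big(\cE(\rho\mathsf M)-1\big)\dd\mathsf M
\]
has conditional $L^2(\Q^a)$ norm at most $3\rho^2$. Consequently,
\[
 \big|\E^{a'}_{\sigma_k}\chi_k-\mu_k-\rho\delta w^\iota_k\big|\le3\rho^2\delta .
\]
For $\Xi=(y_\tau-y_\sigma)/(\rho m\delta)$ we deduce
\[
 |\Xi-x|\le\frac1{\rho m\delta}\Big|\sum_{k\in I^+}\big(\chi_k-\E^{a'}_{\sigma_k}\chi_k\big)\Big|+|w_{I^+}-w_{I^-}|+3\rho+\frac1{\rho m\delta}\sum_{k\in I^+}|\mu_k| .
\]
We estimate the four terms in $L^2(\hat\Q')$. The first is at most $1/\Lambda$, by orthogonality of martingale increments. The second is at most $2e^{\Lambda^2/4}\nu^{-1/4}$, by the Cauchy--Schwarz inequality, \eqref{eq:haar} and $|w_{I^+}-w_{I^-}|\le2$. The third is at most $3\Lambda2^{-\nu/2}$. The fourth is $o(1)$, by the Cauchy--Schwarz inequality, \eqref{eq:small} and $|\mu_k|\le\delta$. In view of \eqref{eq:par},
\begin{equation}\label{eq:ball}
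 \|\Xi-x\|_{L^2(\hat\Q')}\le2/\Lambda+o(1).
\end{equation}

On the other hand, regret is bounded by variance, and $x$ is $\F_\sigma$-measurable. So \eqref{eq:good} gives $\frac{\theta_0}2\E^{a'}_\sigma|\Xi|^2\le\E^{a'}_\sigma|\Xi-x|^2+o(1)$ on $E$. On this event, therefore,
\[
 \frac{b^4}{N^2}\le|x|^2\le2\E^{a'}_\sigma|\Xi|^2+2\E^{a'}_\sigma|\Xi-x|^2\le\frac6{\theta_0}\E^{a'}_\sigma|\Xi-x|^2+o(1).
\]
Integrating over $E$ and using \eqref{eq:ball}, we get
\[
 \frac{b^4}{N^2}\le\frac{24}{\theta_0\Lambda^2}+o(1)=\frac{b^4}{2N^2}+o(1).
\]
This is impossible for small $\gamma$, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:local}]
Let $c=\gamma_0$ and $\theta\in[\theta_0,1]$, and assume $\mathsf T(\theta+c)$. Suppose that $M>0$ for some data, and take $M'=M+\gamma_0r_0^2/2$. Proposition~\ref{pr:key} with $J=\emptyset$ gives $G_\sigma\ge\gamma_0r_0^2$. Thus $m_\sigma\le M-\gamma_0r_0^2/2$ for every $\sigma$, contrary to the definition of $M$. Hence $M\le0$ for all data, and $\mathsf T(\theta)$ holds. Starting from $\mathsf T(1)$, we reach $\mathsf T(\theta_0)$ in finitely many steps. Since $\theta_0$ is arbitrary, the theorem follows.
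\end{proof}

\section{Nonzero-Sum Differential Games}\label{se:game}

We return to the setting of Section~\ref{se:dyn}. Player $i$ maximizes $J_i(u)=\E^u\xi^i$ over her pure controls, where $\xi^i:\Omega\to\R$ is bounded and Borel. Let $V_i(t,\omega)$ be the linear span of $K_i(t,\omega)-K_i(t,\omega)$.

\medskip
\noindent\textbf{Assumption 2.} Either $N\le2$, or there is $c_0\in[0,1)$ such that, for all $(t,\omega)$ and all $i\ne j$,
\[
 |x\cdot x'|\le c_0|x||x'|,\qquad x\in V_i(t,\omega),\quad x'\in V_j(t,\omega).
\]

\begin{remark}\label{re:ident}
The angle condition is a uniform version of the pairwise identifiability used in discounted games with public monitoring \cite{FLM,S}. It holds in \eqref{eq:state} if $\Sigma$ and $\Sigma^{-1}$ have operator norms at most $C$ and different players act on different coordinates of $X$. Indeed, let $x\in V_i$ and $x'\in V_j$ be unit vectors. Then $\Sigma x$ and $\Sigma x'$ are orthogonal, so $|x\pm x'|^2\ge2C^{-4}$. One may take $c_0=1-C^{-4}$.
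\end{remark}

With three or more players, one must know whom to punish. The next lemma transfers the argument of \cite{AGHSS} to correlated Brownian signals.

\begin{lemma}\label{le:blame}
Suppose that Assumption 1 and the angle condition hold. Let $u$ be a profile, $\tau$ a stopping time and $p=\PP^u(\tau<\infty)$. There is an $\F_\tau$-measurable index $\iota$ such that, for every $i$ and every control $w$ of player $i$,
\[
 \PP^{(w,u^{-i})}(\tau<\infty,\ \iota\ne i)\le N^2p^{(1-c_0)/2}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal D_i$ be the set of variables $D_i=\cE(\int e_i\cdot\mathrm dW^u)_\tau\one_{\{\tau<\infty\}}$, where $e_i=w-u^i$ and $w$ is $K_i$-valued. This set is convex. Indeed, a convex combination of two such exponentials is an exponential whose integrand is a pointwise convex combination of theirs.

Put $q=1/(1+c_0)>1/2$. For $i\ne j$ the angle condition gives $q^2|e_i+e_j|^2\le q(|e_i|^2+|e_j|^2)$. Hence $(D_iD_j)^q\le\cE(q\int(e_i+e_j)\cdot\mathrm dW^u)_\tau\one_{\{\tau<\infty\}}$, whose mean is at most one. By H\"older's inequality,
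\[
 \E^u\sqrt{D_iD_j}\le p^{1-1/(2q)}=p^{(1-c_0)/2}.
\]

For $D\in\prod_i\mathcal D_i$ and an $\F_\tau$-measurable probability vector $\phi$, let $F(\phi,D)=\sum_i\E^u[D_i(1-\phi_i)]$. Given $D$, let $\phi$ be the unit mass at an index maximizing $D_i$. Then
\[
 F(\phi,D)\le\sum_{i<j}\E^u\sqrt{D_iD_j}\le\tfrac12N^2p^{(1-c_0)/2}.
\]
The vectors $\phi$ form a weak$^*$ compact convex subset of $L^\infty(\PP^u)$. The function $F$ is affine and continuous in each variable. By the minimax theorem \cite{Sion}, a single $\phi$ satisfies this bound for all $D$. Let $\iota$ maximize $\phi_i$. Then $1-\phi_i\ge1/2$ on $\{\iota\ne i\}$, which proves the lemma.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{th:main}
Suppose that Assumptions 1 and 2 hold, and let $\xi^1,\dots,\xi^N$ be bounded Borel functions on $\Omega$. For every $\eps>0$ there is a pure profile $u^*$ such that
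\[
 J_i(w,u^{*,-i})\le J_i(u^*)+\eps
\]
for every player $i$ and every control $w$ of that player.
\end{theorem}

\begin{proof}
We may assume that $0\le\xi^i\le1$. Fix $\eps\in(0,1)$. We construct a profile against which the gain from any deviation is bounded by a quantity tending to zero with $\eps$.

\textbf{Step 1.} We define the intended play. Apply Theorem~\ref{th:floor} to each player, obtaining $\alpha$ and $v$. Take $\Q=\PP^\alpha$, $B=W^\alpha$ and the sets $K_i-\alpha^i$, and complete the filtration under $\Q$. Then $v$ is a floor and $\xi>v_\infty$. Apply Theorem~\ref{th:local} with $\sigma=0$ and with $\theta,\eta$ small. Add $\alpha$ to the resulting plan, and take a version which is progressively measurable for the original filtration.

This gives a profile $a$ with $\PP^a\sim\PP^\alpha$ and $\int_0^\infty|a-\alpha|^2\dd t<\infty$ a.s., with the following property. If
\[
 Y_t=\E^a[\xi|\F_t]=Y_0+\int_0^tZ\dd W^a,\qquad \ell^i_t=\ell_{K_i(t)}(a^i_t,Z^i_t),
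\]
then
\begin{equation}\label{eq:plan}
 Y_t\ge v_t-\eps\ \text{ for all }t<\infty,\qquad \sum_i\E^a\int_0^\infty\ell^i_t\dd t\le\eps^3 .
\end{equation}
The first inequality concerns finite times, so it holds under every controlled law. Put
\[
 \Delta^i=\Pi_{K_i}(a^i+Z^i)-a^i,\qquad R^i_t=\int_0^t\Delta^i\cdot\mathrm dW^a+\frac12\int_0^t\ell^i\dd s .
\]
Since $|\Delta^i|^2\le\ell^i$, the inequalities of Doob and Markov give
\[
 \PP^a\big(\max_i\sup_tR^i_t\ge\eps\big)\le4\eps+\eps^2\le5\eps .
\]

Apply Lemma~\ref{le:pure}. Let $\varphi$ consist of $\xi$ and the indicator of this event, and let $\psi$ have the rows $Z^i-\Delta^i$. We obtain a pure profile $u$ with $\PP^u\sim\PP^a$ and $\E^u\xi\ge Y_0-\eps$. It can be chosen so that, with
\[
 \tilde R^i_t=R^i_t+\sum_{j\ne i}\int_0^t(Z^i-\Delta^i)\cdot(u^j-a^j)\dd s,\qquad
 \tau_1=\inf\{t:\max_i\tilde R^i_t\ge2\eps\},
\]
we have $\PP^u(\tau_1<\infty)\le6\eps$.

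\textbf{Step 2.} We add the threats. Choose $\F^0_n$-measurable versions of the variables $Y_n$, $n\in\mathbb N$. The Borel set $\{\lim_nY_n=\xi\}$ has full $\PP^u$-measure. It therefore contains a compact set $\mathcal C$ with $\PP^u(\mathcal C)\ge1-\eps$. Let $\tau_2(\omega)$ be the first integer $n$ such that no element of $\mathcal C$ agrees with $\omega$ on $[0,n]$. By compactness, $\tau_2$ is a stopping time and $\{\tau_2=\infty\}=\mathcal C$. Put $\tau=\tau_1\wedge\tau_2$, so that $\PP^u(\tau<\infty)\le7\eps$.

Let $u^*=u$ up to $\tau$. If $N\le2$, each player then uses the punishment of her opponent from $\tau$, given by Theorem~\ref{th:floor}-(iii). If $N\ge3$, take $\iota$ from Lemma~\ref{le:blame}, and let the players $j\ne\iota$ use the punishment of $\iota$ from $\tau$. A player who has nobody to punish continues with $u$. The profile $u^*$ is pure, and
\begin{equation}\label{eq:onpath}
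 J_i(u^*)\ge\E^u\xi^i-7\eps\ge Y^i_0-8\eps .
\end{equation}

\textbf{Step 3.} We bound the payoff of a deviation. Let player $i$ use $w$, and denote by $\PP'$ and $\E'$ the law and expectation of $(w,u^{*,-i})$. Before $\tau$, the drift of $Y^i-\tilde R^i$ under $\PP'$ is
\[
 (Z^i-\Delta^i)\cdot(w-a^i)-\ell^i/2 ,
\]
which is nonpositive by Lemma~\ref{le:gap}-(ii). Stopped at $\tau$, this process is bounded below by $-2\eps$, so it is a supermartingale. Hence $\E'Y^i_{\tau\wedge n}\le Y^i_0+2\eps$. On $\{\tau=\infty\}$ we have $Y_n\to\xi$, and bounded convergence yields
\[
 \E'\big[\xi^i\one_{\{\tau=\infty\}}+Y^i_\tau\one_{\{\tau<\infty\}}\big]\le Y^i_0+2\eps .
\]
On the part of $\{\tau<\infty\}$ where player $i$ is punished, Theorem~\ref{th:floor}-(iii) and \eqref{eq:plan} give
\[
 \E'[\xi^i|\F_\tau]\le v^i_\tau+5\eps\le Y^i_\tau+6\eps .
\]
Let $\eps'$ be the $\PP'$-probability of the rest of $\{\tau<\infty\}$. It is zero if $N\le2$. Otherwise it is at most $N^2(7\eps)^{(1-c_0)/2}$, by Lemma~\ref{le:blame}. Combining these bounds with \eqref{eq:onpath}, we obtain
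\[
 J_i(w,u^{*,-i})\le Y^i_0+8\eps+\eps'\le J_i(u^*)+16\eps+\eps' .
\]
As $\eps$ is arbitrary, the theorem follows.
\end{proof}

\begin{example}
Let $U_i\subset\R$ be compact, and consider on $\R^N$ the dynamics
\[
 \mathrm dX_t=\big(b(X_t)+(u^1_t,\dots,u^N_t)^\top\big)\dd t+\Sigma(X_t)\dd W^u_t .
\]
Here $b$ and $\Sigma$ are Lipschitz, and $\Sigma$ and $\Sigma^{-1}$ are bounded. For bounded Borel functions $l_i$, let
\[
 J_i(u)=\E^u\Big[\liminf_{T\to\infty}\frac1T\int_0^Tl_i(X_t)\dd t\Big].
\]
By Remarks~\ref{re:state} and~\ref{re:ident}, this game has an $\eps$-Nash equilibrium for every $\eps>0$. No recurrence is required. The state may be ergodic under some controls and escape to infinity under others. The same conclusion holds with upper limits, or with bounded rewards paid at an exit time which the players may be able to avoid forever. It also holds when different players use different criteria.
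\end{example}

\begin{remark}
Theorem~\ref{th:main} is false for $\eps=0$, even with one player. Take $d=1$, $U_1=[0,1]$ and $h_1(t,\omega,u)=u$. Let $L=\limsup_{t\to\infty}W_t/t$, and let $\xi^1=L$ on $\{0\le L<1\}$ and $\xi^1=0$ elsewhere. Constant controls show that $\sup J_1=1$, while $J_1<1$ for every control.
\end{remark}

\section{Conclusion}\label{se:concl}

We have shown that stochastic differential games with additive drift control and bounded Borel payoffs have pure $\eps$-Nash equilibria. This holds for two players, and for any finite number of pairwise identifiable players. Neither decay in time nor stability of the dynamics is needed. The equilibrium combines an approximate solution of the multidimensional BSDE, which makes undetectable deviations nearly unprofitable, with threats against the detectable ones.

Three questions remain open here. The first is whether the angle condition can be dropped for $N\ge3$; it enters only through Lemma~\ref{le:blame}. The second is whether the drift may depend on the controls in a fully coupled way. The third concerns long-run averages of unobserved control costs, which are not functions of the observed path.

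\appendix
\section{Proof of Lemma~\ref{le:martin}}

We use Borel determinacy in the following form \cite{M75}, \cite[Theorem 20.5]{K}. Two players alternately choose moves from an arbitrary set, subject to rules which always leave a legal move. Give the set of moves the discrete topology and the set of plays the product topology. If the set of plays won by the first player is Borel, then one of the players has a winning strategy.

The auxiliary game below is that of \cite{M98}, with points replaced by compact sets of positive measure. This change lets us extract measurable sequences from a winning strategy.

\begin{proof}[Proof of Lemma~\ref{le:martin}]
Let $\underline V$ be the essential supremum of $L_n$ over all lower sequences, and $\overline V$ the essential infimum of $U_n$ over all upper sequences. The constants $0$ and $1$ show that the two classes are nonempty. By \eqref{eq:Phi}, they are stable under pasting along countable $\F_n$-measurable partitions. It therefore suffices to prove that $\overline V\le\underline V$ a.s.

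A \emph{cell of level $k$} is a compact subset of $C([0,k];\R^d)$ of positive Wiener measure. We identify it with a cylinder in $\Omega$. Every set of positive measure in $\F_k$ contains cells of arbitrarily small diameter. If the desired inequality fails, there are a cell $C_n$ of level $n$, a number $x_n\in(0,1]$ and $\eta>0$ such that
\begin{equation}\label{eq:contra}
 \underline V<x_n,\qquad x_n+\eta<\overline V\qquad\text{on }C_n .
\end{equation}

\textbf{Step 1.} We define the game. At stage $k\ge n$ a pair $(C_k,x_k)$ is given. Player I chooses a cell $B_k\subset C_k$ of level $k$, and an $\F^0_{k+1}$-measurable function $f_k$ with finitely many values in $[0,1]$, such that $\Phi_k(f_k)\ge x_k$ a.s.\ on $B_k$. Player II then chooses a cell $C_{k+1}\subset B_k$, of level $k+1$ and diameter at most $2^{-k}$, on which $f_k$ equals a constant $x_{k+1}>0$.

Player I can always choose $f_k=1$. Player II can always reply, since $x_k>0$ and \eqref{eq:Phi} force $B_k\cap\{f_k>0\}$ to have positive measure. The cylinders $C_k$ have exactly one common path $\omega$, which depends continuously on the play. Player I wins if $\liminf_kx_k\le\xi^i(\omega)$. This condition is Borel, so the game is determined.

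\textbf{Step 2.} Suppose that I has a winning strategy. We retain countably many positions consistent with it, each ending with a move of I. At stage $n$ we retain his first move. For each retained position of stage $k$, consider its extensions by a reply of II and the next move of I. Retain a maximal family of these extensions whose cells $B_{k+1}$ are disjoint. This family is countable. Its cells cover $B_k\cap\{f_k>0\}$ up to a null set, since otherwise II could reply inside the remainder.

Let $L_n=x_n\one_{B_n}$ and $L_{k+1}=\sum f_k\one_{B_k}$, where the sum runs over the retained positions of stage $k$. On a retained cell $B_k$ we have $L_k=x_k\le\Phi_k(L_{k+1})$ a.s. Off these cells $L_k=0$ a.s. If a path lies in a retained cell at every stage, it is the outcome of a play won by I, so $\liminf_kL_k\le\xi^i$ there. On every other path $L_k=0$ eventually. Thus $L$ is a lower sequence, which contradicts the first inequality in \eqref{eq:contra}.

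\textbf{Step 3.} Suppose that II has a winning strategy, and consider a position $(C_k,x_k)$ consistent with it. Each legal move of I produces a reply $(C_{k+1},x_{k+1})$. Associate with it the function equal to $x_{k+1}$ on $C_{k+1}$ and to $1$ elsewhere. Let $g$ be the essential infimum of these functions, realized as the infimum of countably many of them. We claim that
\begin{equation}\label{eq:g}
 \Phi_k(g)\le x_k\quad\text{a.s. on }C_k .
\end{equation}
Otherwise $\Phi_k(g)\ge x_k+2\delta$ on a cell $B_k\subset C_k$, for some $\delta>0$. Let $f_k$ be $(g-\delta)^+$ rounded down to a multiple of $\delta$. Then $f_k\ge g-2\delta$, so $(B_k,f_k)$ is legal. On the cell chosen by II in reply, $0<x_{k+1}=f_k\le g-\delta$. This contradicts the definition of $g$ and proves \eqref{eq:g}.

We now retain positions together with $\F^0_k$-measurable sets $D_k\subset C_k$, starting from $D_n=C_n$. Given a retained position of stage $k$, partition $D_k\cap\{g<1\}$ into countably many sets $D_{k+1}$. Do this so that each lies in the cell of a reply $(C_{k+1},x_{k+1})$ with $x_{k+1}\le g+\eta2^{-k-1}$ on $D_{k+1}$. Retain the corresponding positions.

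Let $X_k=x_k$ on each retained set $D_k$, and $X_k=1$ elsewhere. By \eqref{eq:g}, $\Phi_k(X_{k+1})\le X_k+\eta2^{-k-1}$. Hence $U_k=\min\{1,X_k+\eta2^{-k}\}$ satisfies $\Phi_k(U_{k+1})\le U_k$. If a path lies in a retained set at every stage, it is the outcome of a play won by II, so $\liminf_kU_k\ge\xi^i$ there. On every other path $U_k=1$ eventually. Thus $U$ is an upper sequence with $U_n\le x_n+\eta$ on $C_n$. This contradicts the second inequality in \eqref{eq:contra}.
\end{proof}

\end{document}
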